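\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill $\Box$\par\medskip}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Ave}{Ave}

\title{Elementary proofs for kernels of surjections from $\cL_1$-spaces,
with an application to Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalton and Pe\l czy\'nski proved that a subspace $X$ of $L^1(\mu)$, $\mu$
$\sigma$-finite, is uncomplemented in $X^{**}$ if the quotient contains $c_0$,
and that a subspace of an $\cL_1$-space admits a Hilbert space valued operator
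which is not 2-absolutely summing if the quotient contains $\ell_n^\infty$
uniformly. We give short direct proofs. The first statement comes from a
gliding hump and uniform integrability. For the second we write the operator
down, using the function $t\log|t|$, and test it on vectors built from two
Hadamard matrices. Both statements apply to the integrable functions whose
Fourier transforms vanish on an infinite Sidon set.
\end{abstract}

\noindent{\bf Mathematics Subject Classification:} 46B03, 43A46.

\medskip
\noindent{\bf Keywords:} $\cL_1$-space, second dual, absolutely summing
operator, Hadamard matrix, Sidon set.

\setcounter{section}{-1}
\section{Introduction}

Remove the Rademacher functions from the Walsh system and take the closed span
of what remains in $L^1$. Bourgain \cite{B}, who credits the problem to Pisier,
asked whether this space is isomorphic to $L^1$, or is at least an
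$\cL_1$-space. Kalton and Pe\l czy\'nski \cite{KP} showed that it is neither,
and that the same is true with any infinite Sidon set in place of the
Rademachers. They derived this from two general facts about a surjection $Q$
onto a Banach space $E$.
\begin{itemize}
\item[(A)] {\em If $Q$ is defined on $L^1(\mu)$, $\mu$ $\sigma$-finite, and $E$
contains $c_0$, then $\ker Q$ is not complemented in its second dual.}
\item[(B)] {\em If $Q$ is defined on an $\cL_1$-space and $E$ contains
$\ell_n^\infty$ uniformly, then some bounded operator from $\ker Q$ into
$\ell^2$ is not 2-absolutely summing.}
\end{itemize}
Our purpose is to prove (A) and (B) (Theorems \ref{thmA} and \ref{thmB}), and
with them the result on Sidon sets (Corollary \ref{sidon}), by elementary means.

There are two proofs of (A) in \cite{KP}. One rests on Lindenstrauss' lifting
principle and representable operators. The other, due to Kwapie\'n, rests on a
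lifting of sequences and on his property $(K)$, studied further in \cite{AR}.
Both first make $c_0$ complemented in $E$, by Sobczyk's theorem and the theory
of weakly compactly generated spaces, and then pass to convex blocks of
functionals. We keep Kwapie\'n's lifting (Lemma \ref{lift}), which we obtain by
averaging over signs. The rest is replaced by the observation that blocks of a
$c_0$-basis can be kept away from any prescribed weakly compact sets (Lemma
\ref{blocks}). Approximation by a fixed sequence of weakly compact sets is the
point of view of Schl\"uchtermann and Wheeler \cite{SW}.

The proof of (B) in \cite{KP} translates the problem into one on twisted sums,
localizes it, and combines the Enflo--Lindenstrauss--Pisier example with the
theorems of Dvoretzky, of Pisier on $K$-convexity, and of Maurey on extensions.
Brudnyi and Kalton \cite{BK} have related logarithmic estimates, also based on
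the local theory. Closest to our argument is the work of Cabello S\'anchez and
Salguero-Alarc\'on \cite{CS}. They obtain explicit nontrivial twisted sums of
$L^2(G)$ and $C(G)$ by applying the Kalton--Peck map \cite{KPc} to Fourier
coefficients, and prove nontriviality with an invariant mean and estimates for
Riesz products. To reach (B) from there one still needs the local convexity of
the twisted sum, localization, and the passage back to kernels.

We also use the Kalton--Peck map, but only through one numerical inequality, and
no twisted sum enters the proof. The inequality gives an operator on $\ker Q$ at
once. The new step is to compute its 2-summing norm on $n$ explicit vectors
(Proposition \ref{main}). Each copy of $\ell_n^\infty$ in $E$, $n=4^m$, yields
in this way a lower bound of order $\log n$.

We mention that Johnson \cite{J} showed that the kernels in (B) fail
Gordon--Lewis local unconditional structure. Neither this nor the Dunford--Pettis
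theorem of \cite[\S5]{KP} is treated here.

Scalars are real or complex, and operators are bounded and linear. We write
$B_Y$ for the closed unit ball of $Y$, $(e_j)$ for the unit vectors of
$\ell_n^2$, and $\la a,b\ra=\sum_j a(j)b(j)$. A space is an
$\cL_{1,\lambda}$-space if each finite dimensional subspace lies in one which is
$\lambda$-isomorphic to some $\ell^1_d$, and an $\cL_1$-space if this holds for
some $\lambda$. The 2-summing norm $\pi_2(u)\in[0,\infty]$ is the least constant
for which
\begin{equation}\label{pi2}
\Big(\sum_j\|uf_j\|^2\Big)^{1/2}\le
\pi_2(u)\sup_{\|c\|_2\le1}\Big\|\sum_jc_jf_j\Big\|
\end{equation}
for all finite sequences $(f_j)$.

\section{Three elementary lemmas}

All three statements in this section are known in substance. The first is
Kwapie\'n's \cite[\S2, Proposition A]{KP}.

\begin{lemma}\label{lift}
Let $Q:Y\to E$ be a surjection of Banach spaces whose kernel $X$ is complemented
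in $X^{**}$. Let $(v_k)\subset E$ be such that the sums $\sum_{k\le N}\pm v_k$
are uniformly bounded. Then $v_k=Qx_k$ for a weakly null sequence
$(x_k)\subset Y$.
\end{lemma}

\bproof By the open mapping theorem there is an $M$ such that, for all $N$ and
$\varepsilon\in\{-1,1\}^N$, the vector $\sum_{k\le N}\varepsilon_kv_k$ has a
preimage $z_\varepsilon$ of norm at most $M$. For $k\le N$ put
$x_k^N=\Ave_\varepsilon\varepsilon_kz_\varepsilon$. Then $Qx_k^N=v_k$, and for
$m\le N$
\[
\Big\|\sum_{k\le m}c_kx_k^N\Big\|\le
M\Ave_\varepsilon\Big|\sum_{k\le m}c_k\varepsilon_k\Big|\le M\|c\|_2 .
\]
Let $P:X^{**}\to X$ be a projection, and let $\lim_N$ be the weak* limit in
$X^{**}$ along a fixed free ultrafilter. Put
\[
x_k=x_k^m+P\lim_N\,(x_k^N-x_k^m)\qquad(m\ge k).
\]
This does not depend on $m$, because the differences $x_k^m-x_k^{m'}$ lie in $X$
and are fixed by $P$. Clearly $Qx_k=v_k$. Using the same $m$ for all $k\le m$ we
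get $\|\sum_{k\le m}c_kx_k\|\le M(1+2\|P\|)\|c\|_2$. Hence
$\sum_k|y^*(x_k)|^2<\infty$ for every $y^*\in Y^*$. \eproof

For $a\in\ell_n^2$ define $\Omega a=(a(j)\log|a(j)|)_{j\le n}$, where
$0\log0=0$. On the unit sphere this is the Kalton--Peck map, and the next
estimate underlies the duality of their space $Z_2$ (cf.\ \cite{KPc}).

\begin{lemma}\label{log}
If $\|a\|_2\le1$ and $\|b\|_2\le1$, then
$|\la\Omega a,b\ra-\la a,\Omega b\ra|\le1$.
\end{lemma}

\bproof Since $\log r\le r/2$, we have $st\,|\log s-\log t|\le\frac12(s^2+t^2)$
for $s,t>0$. Take $s=|a(j)|$, $t=|b(j)|$ and sum over the $j$ with
$a(j)b(j)\ne0$. \eproof

The last lemma is the familiar construction of two mutually unbiased real
Hadamard matrices.

\begin{lemma}\label{bases}
If $n=4^m$, there are orthogonal bases $(a_j)$ and $(b_k)$ of $\mathbb R^n$,
consisting of vectors with entries $\pm1$, such that $|\la b_k,a_j\ra|=\sqrt n$
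for all $j,k$.
\end{lemma}

\bproof For $n=4$, divide the eight sign vectors with first entry $1$ into two
groups of four, according to the parity of the number of minus signs. Distinct
vectors of one group differ in two places, so they are orthogonal. Vectors of
different groups differ in one or three places, so their product is $\pm2$. In
general take $m$-fold tensor products within each group. \eproof

\section{Kernels which are not complemented in their second duals}

We first show how to choose the sequence to be lifted.

\begin{lemma}\label{blocks}
Let $E$ contain $c_0$ and let $K_1,K_2,\dots$ be nonempty weakly compact subsets
of $E$. There are $\delta>0$ and $(v_k)\subset E$ such that the sums
$\sum_{k\le N}\pm v_k$ are uniformly bounded and $\dist(v_k,K_k)\ge\delta$ for
all $k$.
\end{lemma}

\bproof Let $s_n$ be the sum of the first $n$ unit vectors of the copy of $c_0$,
with $s_0=0$, and let $\sigma\in E^{**}$ be a weak* cluster point of $(s_n)$. If
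$\sigma$ were in $E$, it would lie in that copy of $c_0$ and have all its
coordinates equal to $1$, which is absurd. So
$\delta=\frac12\dist(\sigma,E)>0$.

Put $n_0=0$ and suppose that $n_{k-1}$ has been chosen. The set
\[
s_{n_{k-1}}+K_k+\delta B_{E^{**}}
\]
is weak* compact and does not contain $\sigma$. Hence it misses $s_{n_k}$ for
some $n_k>n_{k-1}$. The vectors $v_k=s_{n_k}-s_{n_{k-1}}$ are as required, since
they are sums of unit vectors over disjoint intervals. \eproof

\begin{theorem}\label{thmA}
Let $\mu$ be $\sigma$-finite and let $Q$ map $L^1(\mu)$ onto a Banach space $E$
containing $c_0$. Then $\ker Q$ is not complemented in $(\ker Q)^{**}$.
\end{theorem}

\bproof After a change of density $\mu$ is finite. By the Dunford--Pettis
criterion (a bounded subset of $L^1(\mu)$ is relatively weakly compact if and
only if it is uniformly integrable; cf.\ \cite[Chapter III, \S2]{DU}), the
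closed convex sets $V_k=\{f:|f|\le k\}$ are weakly compact. Apply Lemma
\ref{blocks} with $K_k=Q(V_k)$. If $\ker Q$ were complemented in its second
dual, Lemma \ref{lift} would give a weakly null sequence $(x_k)$ with
$Qx_k=v_k$. By the same criterion $(x_k)$ is uniformly integrable, so
\[
\delta\le\dist(Qx_k,Q(V_k))\le\|Q\|\int_{\{|x_k|>k\}}|x_k|\,d\mu
\longrightarrow0,
\]
a contradiction. \eproof

\section{Kernels with a non-2-summing operator into a Hilbert space}

Suppose that $T:L^1(\mu)\to\ell_n^2$ is given by $Tf=\int f\varphi\,d\mu$, where
$\|\varphi(\cdot)\|_2\le1$. The operator we need is
$Uf=\int f\,\Omega(\varphi)\,d\mu$. The next lemma records its one relevant
property and covers all $\cL_1$-spaces. Both devices in the proof are standard:
linearizing a map on the basis of $\ell^1$ (cf.\ \cite[\S4]{CC}) and
Lindenstrauss' compactness argument \cite{L}.

\begin{lemma}\label{U}
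Let $F$ be an $\cL_{1,\lambda}$-space and let $T:F\to\ell_n^2$ have norm at most
$1$. There is an operator $U:F\to\ell_n^2$ such that
\begin{equation}\label{key}
|\la Uf,b\ra-\la Tf,\Omega b\ra|\le\lambda\|f\|
\qquad(f\in F,\ \|b\|_2\le1).
\end{equation}
\end{lemma}

\bproof The space $F$ is the union of a directed family of finite dimensional
subspaces $N$, each with a basis $(g_i)\subset B_F$ such that
$\sum|t_i|\le\lambda\|\sum t_ig_i\|$. Define a linear map $U_N$ on $N$ by
$U_Ng_i=\Omega(Tg_i)$. By Lemma \ref{log} and linearity in $f$, it satisfies
(\ref{key}) for $f\in N$. Since $\Omega e_j=0$, every coordinate of $U_Nf$ is
bounded by $\lambda\|f\|$. So we may put $Uf=\lim_NU_Nf$, the limit being taken
along an ultrafilter refining the order filter of the family. \eproof

By (\ref{key}), $U$ has norm at most $\lambda$ on $\ker T$. On the other hand,
$\Omega$ vanishes on the vectors $e_j$, while it multiplies a vector with
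entries $\pm n^{-1/2}$ by $-\frac12\log n$. We detect this difference by
expressing one basis of Lemma \ref{bases} in terms of the other.

\begin{proposition}\label{main}
Let $F$ be an $\cL_{1,\lambda}$-space, let $Q:F\to E$ have norm at most $1$, and
let $n=4^m$. Suppose that $J:\ell_n^\infty\to E$ satisfies $\|Jx\|\ge\|x\|$ for
all $x$ and $J(B_{\ell_n^\infty})\subset Q(MB_F)$. Then there is an operator
$u:\ker Q\to\ell_n^2$ with
\[
\|u\|\le\lambda\qquad\text{and}\qquad
\pi_2(u)\ge\frac{\log n}{4M}-\lambda .
\]
\end{proposition}

\bproof Take $(a_j)$, $(b_k)$ from Lemma \ref{bases} and put
$w_{kj}=\la b_k,a_j\ra/n$. The matrix $W=(w_{kj})$ is orthogonal, its rows $w_k$
have entries $\pm n^{-1/2}$, and $a_j=\sum_kw_{kj}b_k$.

Extending the coordinate functionals by the Hahn--Banach theorem, we get
$R:E\to\ell_n^\infty$ with $\|R\|\le1$ and $RJ=\mathrm{id}$. Define
$T:F\to\ell_n^2$ by
\[
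Tf=\big(\la RQf,a_j\ra/n\big)_{j\le n}.
\]
Then $\|Tf\|_2=n^{-1/2}\|RQf\|_2\le\|f\|$. Let $U$ be given by Lemma \ref{U} and
let $u$ be its restriction to $\ker Q$. As $T$ vanishes on $\ker Q$, we have
$\|u\|\le\lambda$.

Choose $y_j,z_k\in MB_F$ with $Qy_j=Ja_j$ and $Qz_k=Jb_k$, so that $Tz_k=w_k$.
The vectors
\[
f_j=y_j-\sum_kw_{kj}z_k\qquad(j=1,\dots,n)
\]
lie in $\ker Q$, and
\begin{equation}\label{weak}
\Big\|\sum_jc_jf_j\Big\|\le M(\|c\|_1+\|Wc\|_1)\le2M\sqrt n\,\|c\|_2 .
\end{equation}
Since $\Omega e_j=0$ and $\la w_k,\Omega w_k\ra=-\frac12\log n$, inequality
(\ref{key}) gives
\[
|\la Uy_j,e_j\ra|\le\lambda M,\qquad
|\la Uz_k,w_k\ra+\tfrac12\log n|\le\lambda M .
\]
Therefore
\begin{equation}\label{trace}
\Big|\sum_j\la uf_j,e_j\ra\Big|
=\Big|\sum_j\la Uy_j,e_j\ra-\sum_k\la Uz_k,w_k\ra\Big|
\ge\frac n2\log n-2n\lambda M .
\end{equation}
By the Cauchy--Schwarz inequality, (\ref{pi2}) and (\ref{weak}), the left side
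is at most $2Mn\,\pi_2(u)$. \eproof

\begin{theorem}\label{thmB}
Let $Q$ map an $\cL_1$-space $F$ onto a Banach space $E$ which contains
$\ell_n^\infty$ uniformly. Then there is an operator from $\ker Q$ into $\ell^2$
which is not 2-absolutely summing.
\end{theorem}

\bproof We may assume that $\|Q\|=1$. By the open mapping theorem, Proposition
\ref{main} applies to every $n=4^m$ with the same $M$ and $\lambda$. Let $u_m$
be the operator obtained for $n=4^{m^2}$. Then $uf=(m^{-1}u_mf)_{m\ge1}$ defines
a bounded operator into the $\ell^2$-sum of the ranges, and
$\pi_2(u)\ge m^{-1}\pi_2(u_m)\to\infty$. \eproof

\noindent{\bf Remark.} Although we shall not need it, the same computation gives
the conclusion of Theorem \ref{thmB} for the other classes of spaces $E$ in
\cite[Corollary 4.1 and Theorem 4.1]{KP}. Let $\|Q\|=1$. In each case we apply
Lemma \ref{U} to $T=T_0Q$ for a contraction $T_0:E\to\ell_n^2$, and $M$ does not
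depend on $n$.
\begin{enumerate}
\item Let $E$ contain $\ell_n^2$ uniformly complemented, so that
$T_0J=\mathrm{id}$ with $J:\ell_n^2\to E$ uniformly bounded. Take
$y_j,z_k\in MB_F$ with $Qy_j=Je_j$ and $Qz_k=Jw_k$. Then (\ref{weak}) and
(\ref{trace}) hold unchanged.
\item Let $E$ be infinite dimensional and let $E^*$ have cotype 2 with constant
$C$. Dvoretzky's theorem for $E^*$ gives $T_0$ and $h_j\in2B_E$ with
$T_0h_j=e_j$. The adjoint of the map
\[
L^2(\{-1,1\}^n;E)\to\ell_n^2(E),\qquad
g\mapsto(\Ave_\varepsilon\varepsilon_jg(\varepsilon))_j,
\]
is bounded below by $1/C$. So $(h_j/\sqrt n)$ is the image of some $g$ of norm
at most $3C$. Lift $h_j$ to $y_j$ and $g(\varepsilon)$ to $z_\varepsilon$, with
$\|y_j\|\le M$ and $\Ave\|z_\varepsilon\|^2\le M^2$. The vectors
$f_j=y_j-\sqrt n\Ave\varepsilon_jz_\varepsilon$ lie in $\ker Q$ and satisfy
$\|\sum c_jf_j\|\le2M\sqrt n\|c\|_2$. Since
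$\Ave\la Tz_\varepsilon,\varepsilon/\sqrt n\ra=1$, inequality (\ref{key}) with
$b=e_j$ and $b=\varepsilon/\sqrt n$ again gives the lower bound in
(\ref{trace}).
\end{enumerate}

\section{Functions whose spectrum avoids a Sidon set}

Let $G$ be a compact abelian group and let $S$ be a set of characters of $G$.
Put
\[
L^1_{\tilde S}(G)=\{f\in L^1(G):\hat f(\gamma)=0\text{ for all }\gamma\in S\}.
\]
We use three classical facts, in the same way as \cite{KP}.
\begin{itemize}
\item[(a)] {\em $S$ is a Sidon set if and only if $f\mapsto\hat f|_S$ maps
$L^1(G)$ onto $c_0(S)$} \cite[Theorem 5.7.3]{R}.
\item[(b)] {\em A weakly sequentially complete space which is isomorphic to a
complemented subspace of a Banach lattice is complemented in its second dual}
\cite[Theorem 1.c.4 and Proposition 1.c.6]{LT}.
\item[(c)] {\em Every operator from an $\cL_1$-space into a Hilbert space is
2-absolutely summing} (Grothendieck; cf.\ \cite{LP}).
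\end{itemize}

\begin{corollary}\label{sidon}
If $S$ is an infinite Sidon set, then the space $X=L^1_{\tilde S}(G)$
\begin{itemize}
\item[(i)] is not complemented in $X^{**}$;
\item[(ii)] is not isomorphic to a complemented subspace of a Banach lattice;
\item[(iii)] admits an operator into $\ell^2$ which is not 2-absolutely summing;
\item[(iv)] is not an $\cL_1$-space.
\end{itemize}
\end{corollary}

\bproof By (a), $X$ is the kernel of a surjection from $L^1(G)$ onto $c_0(S)$.
Theorems \ref{thmA} and \ref{thmB} give (i) and (iii). As a closed subspace of
$L^1(G)$, the space $X$ is weakly sequentially complete, so (ii) follows from
(i) and (b). Finally (iv) follows from (iii) and (c). \eproof

\noindent{\bf Remark.} Here the operators of Proposition \ref{main} are entirely
explicit. Take distinct $\gamma_1,\dots,\gamma_n\in S$ and put
$\varphi_j=n^{-1}\sum_la_j(l)\overline{\gamma_l}$. Then
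\[
uf=\Big(\int_Gf\,\varphi_j\log|\varphi_j|\,dx\Big)_{j\le n}
\]
is a contraction on $L^1_{\tilde S}(G)$ with $\pi_2(u)\ge(4M)^{-1}\log n-1$,
where $M$ depends only on $S$.

\end{document}
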